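\documentclass[oneside,a4paper,12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\Gamma}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fin}{\mathrm{fin}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{Ergodicity of algebraic actions beyond nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Bhattacharya showed that an expansive action of a finitely generated
nilpotent group by automorphisms of a compact abelian group $X$ has
finitely many invariant sets, and is ergodic when $X$ is connected. We
prove that the first conclusion characterizes virtual nilpotence among
finitely generated groups that are elementary amenable or non-amenable.
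The second conclusion holds much more widely. We determine exactly when
it holds for elementary amenable groups of finite Hirsch length, prove
it for a generic Grigorchuk group, and show that it fails for every
non-amenable group.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $\g$ is a countable group. An action of $\g$ by continuous
automorphisms of a compact metrizable abelian group $X$ is called
\emph{algebraic}. By duality, giving such an action amounts to giving a
countable left $\Z\g$-module $M=\widehat X$. The action is
\emph{expansive} if some neighbourhood of $0$ contains no orbit other
than $\{0\}$. Haar measure is invariant, and we consider invariant sets
modulo null sets.

Criteria for ergodicity are known for $\Z^d$-actions \cite{KS}, for
actions of the Heisenberg group \cite{ER,LS}, and for principal actions
of many groups \cite{LPS}. Bhattacharya \cite{B} proved that every
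finitely generated nilpotent group $\g$ has the following two properties.
\begin{itemize}
\item[(F)] Every expansive algebraic $\g$-action has a finite
$\sigma$-algebra of invariant sets.
\item[(E)] Every expansive algebraic $\g$-action on a connected group is
ergodic.
\end{itemize}
He also gave one polycyclic group that has neither. We ask which groups
have these properties. Our first result is a converse to his theorem.

\begin{theorem}\label{main}
Let $\g$ be a finitely generated group that is elementary amenable or
non-amenable. Then $\g$ has {\rm (F)} if and only if it is virtually
nilpotent.
\end{theorem}

This covers all finitely generated solvable groups and, by the Tits
alternative, all finitely generated linear groups. Property (E) behaves
differently. Suppose that $K\lhd H\le\g$, that $H/K$ is torsion-free
abelian of finite rank, and that $t\in\g$ normalizes $H$ and $K$. We call
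the eigenvalues of $t$ on $(H/K)\otimes\C$ \emph{multipliers} of $\g$.

\begin{theorem}\label{conn}
If $\g$ has {\rm (E)}, then $\g$ is amenable and all its multipliers have
absolute value $1$. Conversely, suppose that every finitely generated
subgroup of $\g$ is elementary amenable of finite Hirsch length. If all
multipliers of $\g$ have absolute value $1$, then $\g$ has {\rm (E)}.
\end{theorem}

Thus (E) holds for all locally nilpotent groups, for lamplighter groups,
and for some torsion-free solvable groups of exponential growth, while a
polycyclic group has (E) only if it is virtually nilpotent. Property (E)
also reaches beyond elementary amenable groups.

\begin{theorem}\label{grig}
The Grigorchuk group $G_\omega$ has {\rm (E)} for a comeagre set of
sequences $\omega\in\{0,1,2\}^{\mathbb N}$. In particular, there are
finitely generated torsion groups of intermediate growth with {\rm (E)}.
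\end{theorem}

Theorem \ref{main} stops short of all finitely generated groups. We do
not know whether a finitely generated amenable group that is not
elementary amenable can have (F). Lemmas \ref{mult} and \ref{res} exclude
the groups that have an infinite elementary abelian section, and the
residually finite groups that have an infinite locally finite subgroup.

\section{Expansiveness and Finite Orbits}
The negative results rest on the observation that fixed characters can be
carried from a section of $\g$ (a quotient of a subgroup) up to $\g$
without losing expansiveness. The positive result comes from an
Artin--Rees argument in a completed group algebra, which takes the place
of the cohomological argument of \cite{B}.

We first translate the problem into algebra. Write $\epsilon$ for the
augmentation of a group ring and $\Delta$ for its kernel. For a module
$M=\widehat X$, let $M^\g$ be the set of fixed elements and $M_\fin$ the
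set of elements with finite orbit. The invariant functions in $L^2(X)$
have an orthogonal basis indexed by the finite orbits in $M$. So the
invariant $\sigma$-algebra is finite exactly when $M_\fin$ is finite, and
the action is ergodic exactly when $M_\fin=0$. Also, $X$ is connected
exactly when $M$ is torsion-free.

We call $M$ \emph{expansive} if the action on $X$ is. By
\cite[Theorem 3.1]{CL}, this happens if and only if $M$ has a column of
generators $m=(m_1,\dots,m_k)^T$ with $Am=0$ for some $A\in M_k(\Z\g)$
that is invertible over $\ell^1(\g)$. Call $A$ \emph{dominant} if
$A=LI-B$, where the integer $L$ exceeds the sum of the absolute values of
all coefficients of all entries of $B$. Dominant matrices are invertible
over $\ell^1(\g)$. In the criterion we may take $A$ dominant, after
multiplying it on the left by an integer multiple of a good approximation
to $A^{-1}$ in $M_k(\Q\g)$.

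It follows that quotient modules and induced modules of expansive modules
are expansive, as are all finitely generated $\F_p\g$-modules. Directly
from the definition, expansiveness survives restriction to a subgroup of
finite index and inflation from a quotient group. We shall use one more
property:
\begin{itemize}
\item[(F$_0$)] $M^\g$ is finite for every expansive module $M$.
\end{itemize}
Clearly (F) implies (F$_0$).

\begin{lemma}\label{up}
Let $H$ be a section of $\g$ and let $M$ be an expansive $H$-module. Then
$M^H$ embeds in $W^\g$ for some expansive $\g$-module $W$. In particular,
{\rm (F$_0$)} passes to sections.
\end{lemma}
\begin{proof}
By inflation we may assume that $H\le\g$. Let $D$ be a subgroup of $M^H$.
As $\Z\g$ is free over $\Z H$, the module $\Z\g\otimes_{\Z H}M$ contains
$\Z\g\otimes_{\Z H}D=\Z[\g/H]\otimes D$, whose group of coinvariants is
$D$. Put $W=(\Z\g\otimes_{\Z H}M)/\Delta(\Z\g\otimes_{\Z H}D)$. This
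module is expansive, and there is an exact sequence
\begin{equation}\label{push}
0\longrightarrow D\longrightarrow W\longrightarrow
\Z\g\otimes_{\Z H}(M/D)\longrightarrow 0
\end{equation}
in which $\g$ fixes $D$ pointwise. Now take $D=M^H$.
\end{proof}

\begin{lemma}\label{ore}
The following are equivalent.
\begin{itemize}
\item[(i)] $\g$ has {\rm (E)}.
\item[(ii)] $M^\g$ is a torsion group for every expansive module $M$.
\item[(iii)] For every $k$, every dominant $A\in M_k(\Z\g)$ and every row
$g\in(\Z\g)^k$, there are $a\in(\Z\g)^k$ and $b\in\Z\g$ with $bg=aA$ and
$\epsilon(b)\ne0$.
\end{itemize}
Property {\rm (E)} follows from {\rm (F$_0$)} and passes to sections. It
holds for $\g$ if it holds for all finitely generated subgroups, or for a
subgroup of finite index, or for the quotient by a locally finite normal
subgroup.
\end{lemma}
\begin{proof}
Applying (i) to $M$ modulo its torsion gives (ii). If (i) fails, some
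expansive module has an element of infinite order that is fixed by a
subgroup of finite index. Then (ii) fails for that subgroup, and hence for
$\g$ by Lemma \ref{up}.

Assume (ii). The image of $g$ in the expansive module
$(\Z\g)^k/((\Z\g)^kA+\Delta g)$ is fixed. So $ng=aA+\delta g$ for some
$n\ge1$, $a\in(\Z\g)^k$ and $\delta\in\Delta$, and we take $b=n-\delta$.
Conversely, assume (iii). If $Am=0$ and $x=gm$ is fixed, then
$\epsilon(b)x=bgm=aAm=0$.

The assertions about (F$_0$), sections and finite index follow from (ii)
and Lemma \ref{up}. The one about finitely generated subgroups follows
from (iii). Finally, let $T\lhd\g$ be locally finite, suppose that $\g/T$
has (E), and let $x\in M^\g$ with $M$ expansive. The $T$-coinvariants of
$M$ form an expansive $\g/T$-module, so $nx=\sum_i(t_i-1)y_i$ for some
$n\ge1$, $t_i\in T$ and $y_i\in M$. The $t_i$ generate a finite group $F$,
and applying the sum of its elements gives $n|F|x=0$.
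\end{proof}

Chung and Li proved the first assertion of the next lemma for groups
containing a free subgroup of rank two \cite[Remark 3.4]{CL}.

\begin{lemma}\label{nonam}
If $\g$ is non-amenable, then some expansive module contains a copy of
$\Z\g$, and $\g$ does not have {\rm (E)}.
\end{lemma}
\begin{proof}
Bartholdi constructed an injective module homomorphism
$(K\g)^n\to(K\g)^{n-1}$ for some $n$ and some finite field $K$; see the
proof of the main theorem of \cite{Ba}, and Kielak's appendix. Restricting
scalars, we find a prime $p$, an integer $k$, and $k+1$ rows in
$(\F_p\g)^k$ that are left linearly independent over $\F_p\g$. Lift the
first $k$ to a matrix $A_0\in M_k(\Z\g)$ and the last to a row $g$. For
large $L$ the matrix $A=A_0+pLI$ is dominant. The rows of $A$ together
with $g$ are independent over $\Z\g$, since a non-trivial relation could
be divided by a power of $p$ and reduced modulo $p$. Hence $g$ generates a
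free submodule of $(\Z\g)^k/(\Z\g)^kA$, and Lemma \ref{ore}(iii) fails.
\end{proof}

Part (a) below extends the example in \cite{B} from affine functions to
polynomials of higher degree.

\begin{lemma}\label{mult}
{\rm (a)} If $\g$ has {\rm (E)}, every multiplier has absolute value $1$.

{\rm (b)} If $\g$ has {\rm (F$_0$)}, then it has no infinite elementary
abelian section, and every multiplier is a root of unity.
\end{lemma}
\begin{proof}
(a) Suppose that $t$ has an eigenvalue of absolute value different from
$1$ on $V\otimes\C$, where $V=H/K$ is as in the definition of a
multiplier. No non-zero power of $t$ lies in $H$, so
$G=V\rtimes\langle t\rangle$ is a section of $\g$. It acts affinely on
$V\otimes\Q$, and hence on the space of polynomial functions
$V\otimes\Q\to\Q$.

Let $\lambda_1,\dots,\lambda_r$ be the eigenvalues of $t$ on linear forms.
Each element $\sigma$ of the Galois group of their splitting field
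permutes them, so the linear form
$(n_j)\mapsto\sum_jn_j\log|\sigma\lambda_j|$ is non-zero. Choose positive
integers $n_j$ at which none of these finitely many forms vanishes. Then
$\mu=\prod_j\lambda_j^{n_j}$ is an eigenvalue of $t$ on the polynomials of
degree $\sum_j n_j$, and its minimal polynomial $P\in\Z[x]$ has no zero on
the unit circle. Pick a rational polynomial $u\ne0$ with $P(t)u=0$. Since
$P(t)$ is invertible in $\ell^1(\langle t\rangle)$, the module $\Z Gu$ is
expansive. A non-zero element of least degree in this module is invariant
under translation by $V$, so it is constant. It is therefore a fixed
element of infinite order, contradicting Lemma \ref{ore}.

(b) If $H$ is an infinite elementary abelian $p$-group, then the cyclic
module $\F_pH/\Delta^2$ has the infinite fixed subgroup
$\Delta/\Delta^2\cong H$. By Lemma \ref{up}, $H$ is not a section of $\g$.

Neither is $H=C_{p^\infty}\times C_{p^\infty}$, the square of a Pr\"ufer
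group. To see this, choose generators $\zeta_n$ of $C_{p^\infty}$ of order
$p^n$ with $\zeta_{n+1}^p=\zeta_n$. Put $x^{1/p^n}=\zeta_n-1$ in the first
factor, and define $y^{1/p^n}$ likewise in the second. Then $\F_pH$ has
the basis $x^ry^s$ with $r,s\in\Z[1/p]\cap[0,1)$, and the non-constant
monomials span $\Delta$. In the quotient by the ideal spanned by the
monomials with $r+s>1$, the infinitely many monomials with $r+s=1$ are
fixed and linearly independent.

Now let $\lambda$ be a multiplier on $V$ that is not a root of unity. Its
conjugates are multipliers, so they have absolute value $1$ by (a). Thus
$\lambda$ is not real, and by Kronecker's theorem it is not an algebraic
integer. Hence $\beta=\lambda+\lambda^{-1}$ is real and is not an
algebraic integer. A non-zero element of $V$ killed by the minimal
polynomial of $\lambda$ generates under $t^{\pm1}$ a copy of
$\Z[\lambda^{\pm1}]$, which contains $\Z[\beta]\oplus\lambda\Z[\beta]$.
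Let $d$ and $c$ be the degree and the leading coefficient of the minimal
polynomial of $\beta$ over $\Z$. The quotient of $\Z[\beta]$ by the span
of $1,\dots,\beta^{d-1}$ is an infinite subgroup of $(\Z[1/c]/\Z)^d$, so
it contains a Pr\"ufer group. Thus $\g$ has a section
$C_{p^\infty}\times C_{p^\infty}$, which we have excluded.
\end{proof}

We turn to elementary amenable groups. The Hirsch length $h$ is additive
in extensions, vanishes on locally finite groups, and equals the supremum
of its values on finitely generated subgroups \cite[\S1.5]{Hi}. Let $T(G)$
be the largest locally finite normal subgroup of $G$. We use the following
theorem of Hillman and Linnell \cite{HL} and Wehrfritz \cite{W}.
\begin{itemize}
\item[$(*)$] If $G$ is elementary amenable and $h(G)<\infty$, then
$G/T(G)$ has normal subgroups $N\le\Lambda$ such that $N$ is torsion-free
nilpotent, $\Lambda/N$ is free abelian of finite rank, and $\Lambda$ has
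finite index.
\end{itemize}
The upper central factors of $N$ are torsion-free abelian of finite rank,
and $\Lambda/N$ acts on them with eigenvalues that are multipliers of $G$.
If these eigenvalues are roots of unity, then a subgroup of finite index
in $\Lambda/N$ acts unipotently, and its preimage in $\Lambda$ is
nilpotent. In that case $G/T(G)$ is virtually nilpotent.

The next two lemmas show that (F$_0$) forces the Hirsch length to be
finite.

\begin{lemma}\label{perm}
Let $Q$ be a finitely generated virtually nilpotent group and let $P$ be a
subgroup of infinite index. Then every submodule $E$ of finite index in
$\F_2[Q/P]$ has the trivial module $\F_2$ as a subquotient.
\end{lemma}
\begin{proof}
Let $Q_0\lhd Q$ be nilpotent of finite index. Since $P\cap Q_0$ has
infinite index in the finitely generated nilpotent group $Q_0$, so does
$(P\cap Q_0)[Q_0,Q_0]$. Let $Z=Q_0/B$ be the quotient of $Q_0$ by this
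subgroup, taken modulo torsion. Then $Z$ is a non-trivial free abelian
group, $B$ is normal in $Q_1=Q_0P$, and $Q_1/B=Z\rtimes F$ with $F=PB/B$
finite. So $\F_2[Q_1/PB]$ is the domain $\F_2Z$, on which $Z$ acts by
multiplication and $F$ by automorphisms.

Fix $z\ne1$ in $Z$ and put $\varphi=\prod_{f\in F}(f(z)-1)$. This element
is non-zero and $F$-invariant, and $\epsilon(\varphi)=0$. The submodules
$\varphi^j\F_2Z$ form a descending chain, each factor of which maps onto
the trivial module. Inducing to $Q$ and pulling back to $\F_2[Q/P]$ gives
a chain $E_0\supset E_1\supset\cdots$ with the same property. As $E$ has
finite index, $E_j+E=E_{j+1}+E$ for some $j$. Then $E\cap E_j$ maps onto
$E_j/E_{j+1}$, and hence onto $\F_2$.
\end{proof}

\begin{lemma}\label{chain}
Let $H_1\le H_2\le\cdots$ be finitely generated groups such that
$H_n/T(H_n)$ is virtually nilpotent and $h(H_n)<h(H_{n+1})$ for all $n$.
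Then $G=\bigcup_nH_n$ does not have {\rm (F$_0$)}.
\end{lemma}
\begin{proof}
We construct cyclic $\F_2[H_n/T(H_n)]$-modules $M_n$, with subspaces $D_n$
of dimension $n-1$ consisting of fixed elements, such that $M_n/D_n$ maps
onto the trivial module $\F_2$. Start with $M_1=\F_2$ and $D_1=0$.

Given $M_n$, put $Q=H_{n+1}/T(H_{n+1})$ and let $P$ be the image of $H_n$
in $Q$. It has infinite index. Since $H_n\cap T(H_{n+1})\le T(H_n)$, we
can regard $M_n$ as a $P$-module. Let $W$ be the cyclic $\F_2Q$-module
given by \eqref{push} with $D=D_n$. There is a surjection
$\pi:W\to\F_2[Q/P]$ that kills $D_n$. We write $\epsilon\pi$ for its
composition with the sum of the coefficients.

By a theorem of Hall \cite{Ha}, finitely generated modules over a finitely
generated nilpotent group are residually finite. Intersecting translates
of submodules extends this to $Q$. So $W$ has a submodule $U$ of finite
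index with $U\cap D_n=0$, and we may take $U\subset\ker(\epsilon\pi)$.
Lemma \ref{perm}, applied to $\pi(U)$, gives submodules
$U_2\subset U_1\subset U$ with $U_1/U_2\cong\F_2$. Put $M_{n+1}=W/U_2$ and
$D_{n+1}=(D_n\oplus U_1)/U_2$. The map $\epsilon\pi$ factors through
$M_{n+1}/D_{n+1}$, so the construction continues.

The natural map $M_n\to M_{n+1}$ is $H_n$-equivariant, takes a generator
to a generator, and embeds $D_n$ in $D_{n+1}$. The direct limit is a
cyclic $\F_2G$-module with infinitely many fixed elements.
\end{proof}

\begin{prop}\label{ea}
If $\g$ is elementary amenable and has {\rm (F$_0$)}, then $h(\g)<\infty$
and $\g/T(\g)$ is virtually nilpotent.
\end{prop}
\begin{proof}
By Lemma \ref{mult}(b) and the discussion of $(*)$, the first conclusion
implies the second. We prove the first by induction along Chou's hierarchy
\cite{Ch}. This begins with the finite and the abelian groups, and each
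successor class consists of the extensions and directed unions of groups
in the preceding one. Every class is closed under taking sections, and the
union of the classes is the class of elementary amenable groups.

An abelian group with (F$_0$) has finite Hirsch length by
Lemma \ref{mult}(b). For extensions, use Lemma \ref{up} and the additivity
of $h$. If $\g$ is a directed union of groups in an earlier class, then
both conclusions hold for its finitely generated subgroups. If $h(\g)$
were infinite, $\g$ would contain a chain as in Lemma \ref{chain},
contradicting Lemma \ref{up}.
\end{proof}

To control $T(\g)$ we use finite orbits as well as fixed elements.

\begin{lemma}\label{res}
Let $\g$ have {\rm (F)}, and let $R$ be the intersection of its subgroups
of finite index. Then every locally finite subgroup of $\g$ has finite
image in $\g/R$.
\end{lemma}
\begin{proof}
Otherwise we can choose elements $t_1,t_2,\dots$ of such a subgroup with
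$t_n\notin F_nR$, where $F_n=\langle t_1,\dots,t_{n-1}\rangle$. Since
$F_n$ is finite, there is a subgroup $U_n\supset F_n$ of finite index in
$\g$ with $t_n\notin U_n$. Let $M$ be the submodule of
$\prod_n\F_2[\g/U_n]$ generated by $v=(U_n)_n$. It is expansive. The $n$th
coordinate of $(t_n-1)v$ is non-zero and all later coordinates vanish. So
these elements are distinct and lie in $M_\fin$, contradicting (F).
\end{proof}

\begin{lemma}\label{lf}
A characteristically simple locally finite group $C$ with no infinite
elementary abelian subgroup is finite.
\end{lemma}
\begin{proof}
We use three results on locally finite groups, all treated in \cite{D}.
Such a group satisfies the minimal condition on $p$-subgroups (min-$p$) if
its elementary abelian $p$-subgroups are finite. If it satisfies min-$p$
for every $p$, then it is virtually locally solvable (Belyaev \cite{Be}).
If it is locally solvable and satisfies min-$p$, then its quotient by the
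largest normal $p'$-subgroup is a Chernikov group, that is, a finite
extension of a finite product of Pr\"ufer groups (Kargapolov).

Suppose that $C$ is infinite. Its largest locally solvable normal subgroup
is characteristic and of finite index, so it equals $C$. Let $p$ be a
prime that is the order of an element of $C$. The largest normal
$p'$-subgroup is characteristic and proper, hence trivial, so $C$ is
Chernikov. But the socle of the product of Pr\"ufer groups is then a
finite non-trivial characteristic subgroup, a contradiction.
\end{proof}

We now come to the positive result. Its proof adapts the classical
Artin--Rees argument for nilpotent groups \cite[Chapter 11]{P} to a group
ring that need not be Noetherian.

\begin{prop}\label{pos}
Let $N\lhd\g$ be torsion-free nilpotent of finite Hirsch length, with
$\g/N\cong\Z^d$. Suppose that all eigenvalues of elements of $\g$ on the
upper central factors of $N$ have absolute value $1$. Then $\g$ has
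{\rm (E)}.
\end{prop}
\begin{proof}
Let $\n$ be the complex Mal'cev Lie algebra of $N$, and let $\widehat U$
be the completion of its enveloping algebra at the augmentation ideal. The
associated graded ring of $\widehat U$ is the enveloping algebra of a
finite-dimensional Lie algebra. So $\widehat U$ is Noetherian and its
ideals are closed.

The group $N$ is the directed union of its finitely generated subgroups
$N_0$ of full Hirsch length. For each of them, $\widehat U$ is also the
completion of $\C N_0$ at the augmentation ideal \cite[Appendix A]{Q}. The
ring $\C N_0$ is Noetherian and this ideal has the Artin--Rees property
\cite[Chapter 11]{P}. Hence $\widehat U$ is flat over $\C N_0$, and
$\widehat U\otimes_{\C N_0}\C=\C$. Passing to the union, we see that both
statements hold with $N$ in place of $N_0$. Conjugation by $\g$ extends to
$\widehat U$, so $S=\widehat U\otimes_{\C N}\C\g$ is a crossed product of
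$\widehat U$ by $\Z^d$. It is therefore Noetherian \cite[\S1.5]{MR}.

For a unitary character $\chi$ of $\g/N$, let $\theta_\chi$ be the
automorphism of $S$ that fixes $\widehat U$ and sends $\gamma\in\g$ to
$\chi(\gamma)\gamma$. Let $\C_\chi$ be the one-dimensional $S$-module on
which $\widehat U$ acts by its augmentation and $\g$ acts by $\chi$.

The abelian group $\g/N$ can be triangularized on each upper central
factor of $\n$. This gives a basis $z_1,\dots,z_r$ of $\n$ and unitary
characters $\chi_i$ such that $[\n,z_i]\equiv0$ and
$\gamma z_i\gamma^{-1}\equiv\chi_i(\gamma)z_i$ modulo the span of
$z_1,\dots,z_{i-1}$. Let $t_1,\dots,t_d\in\g$ lift a basis of $\g/N$, and
put $z_{r+j}=t_j-1$ and $\chi_{r+j}=1$. Let $I_i$ be the ideal of $S$
generated by $z_1,\dots,z_i$. Then $S/I_r=\C[\g/N]$ and $S/I_{r+d}=\C$,
and for every $i$ we have
\begin{equation}\label{normal}
sz_i\equiv z_i\,\theta_{\chi_i}(s)\pmod{I_{i-1}}\qquad(s\in S).
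\end{equation}

Suppose now that $M$ is expansive and that $x\in M^\g$ has infinite order.
By flatness, the finitely generated $S$-module
$S\otimes_{\Z\g}M=\widehat U\otimes_{\C N}(\C\otimes M)$ contains a
submodule $\C x\cong\C_1$. Let $W$ be its quotient by a submodule that is
maximal subject to not containing $x$. Then every non-zero submodule of
$W$ contains $x$.

Let $W_i$ be the submodule of $W$ annihilated by $I_i$. We show by
descending induction that $W_i$ has a finite composition series with
factors of the form $\C_\chi$. Every line in $W_{r+d}$ is a submodule, so
$W_{r+d}=\C x$. Assume the claim for $W_i$, and let $z$ denote the
operator $z_i$ on $W_{i-1}$. By \eqref{normal}, the kernels and images of
the powers of $z$ are submodules, and $\ker z=W_i$. The kernels stabilize,
so $\ker z^j\cap\operatorname{im}z^j=0$ for large $j$. As $x\in\ker z$,
the image of $z^j$ does not contain $x$, whence $z^j=0$. For each $l$, the
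map $z^l$ embeds $\ker z^{l+1}/\ker z^l$ in $W_i$, up to a twist by a
power of $\theta_{\chi_i}$. This proves the claim for $W_{i-1}$.

It follows that $W=W_0$ has a quotient $\C_\chi$. Let $m$ be a column of
generators of $M$ that is killed by a dominant matrix $A$. Its image in
$(\C_\chi)^k$ is a non-zero vector killed by $\chi(A)$. But $\chi$ is
unitary and $A$ is dominant, so $\chi(A)$ is invertible. This
contradiction verifies Lemma \ref{ore}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{conn}]
The first assertion combines Lemmas \ref{nonam} and \ref{mult}(a). For the
converse, Lemma \ref{ore} allows us to assume that $\g$ is finitely
generated, and then to replace it by the group $\Lambda$ of $(*)$. Now
Proposition \ref{pos} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\g$ is virtually nilpotent. This direction is essentially
the theorem of \cite{B}, and we recover it as follows. By Proposition
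\ref{pos} and Lemma \ref{ore}, $\g$ has (E), so $M_\fin$ is a torsion
group for every expansive $M$. Since $\Z\g$ is Noetherian, $M_\fin$ is
generated as a group by finitely many finite orbits. Hence it is finite.

Conversely, let $\g$ have (F). By Lemma \ref{nonam} it is amenable, so by
hypothesis it is elementary amenable. Put $T=T(\g)$ and let $R$ be as in
Lemma \ref{res}. By Proposition \ref{ea}, $\g/T$ is virtually nilpotent.
It is therefore residually finite, so $R\le T$, and $T/R$ is finite by
Lemma \ref{res}. A group that is virtually nilpotent modulo a finite
normal subgroup is itself virtually nilpotent, as one sees by passing to
the centralizer of that subgroup. Thus $\g/R$ is virtually nilpotent. In
particular it is finitely presented, and $R$ is the normal closure of a
finite set.

Suppose that $R\ne1$. Then there is a subgroup $R_1$ that is maximal among
the normal subgroups of $\g$ properly contained in $R$. The group $R/R_1$
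is characteristically simple and locally finite, so it is finite by Lemmas
\ref{mult}(b) and \ref{lf}. Hence $\g/R_1$ is virtually nilpotent, and so
residually finite. This gives $R\le R_1$, a contradiction. Thus $R=1$ and
$\g$ is virtually nilpotent.
\end{proof}

\section{Examples}
We first describe some groups with (E). By Proposition \ref{pos} and Lemma
\ref{ore}, $\g$ has (E) whenever each of its finitely generated subgroups
is virtually nilpotent modulo a locally finite normal subgroup. This
includes all locally nilpotent groups, and the wreath products $F\wr\Z^d$
with $F$ finite. For $F\ne1$ and $d\ge1$, these wreath products do not
have (F), by Theorem \ref{main}.

\medskip
\noindent{\it Example.} Let $\lambda=(3+4i)/5$, and let $\g$ be the group
of isometries of $\C$ generated by $z\mapsto z+1$ and $z\mapsto\lambda z$.
Then $\g=\Z[\lambda^{\pm1}]\rtimes\Z$ is torsion-free, metabelian and not
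virtually nilpotent. The eigenvalues on $\Z[\lambda^{\pm1}]\otimes\C$ are
the powers of $\lambda$, so Proposition \ref{pos} applies. Thus $\g$ has
(E) but not (F). In contrast, $\Z[1/2]\rtimes\Z$ has the multiplier $2$.
Neither it nor $\Z\wr\Z$, which maps onto it, has (E).

\medskip
\noindent{\it Example.} If $\g$ is virtually polycyclic, the eigenvalues
on the upper central factors in $(*)$ are algebraic integers, and $T(\g)$
is finite. By Theorem \ref{conn} and Kronecker's theorem, $\g$ has (E)
only if it is virtually nilpotent. Otherwise Lemma \ref{ore}(ii) gives an
expansive action that has the trivial action on $\T$ as an algebraic
quotient. So \cite[Conjecture 3.6]{CL}, which was disproved for one group
in \cite{B}, fails for every virtually polycyclic group that is not
virtually nilpotent.

\medskip
\noindent{\it Example.} Theorem \ref{conn} decides (E) for every finitely
generated linear group $\g$, because (E) forces such a group to be
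virtually solvable of finite Hirsch length. Indeed, $\g$ is amenable. By
the theorems of Tits and Mal'cev, it has a subgroup $\Lambda$ of finite
index with nilpotent commutator subgroup $\Lambda'$. If $h(\g)=\infty$,
then $(\Lambda'/\Lambda'')\otimes\Q$ is an infinite-dimensional finitely
generated $\Q[\Lambda/\Lambda']$-module. Some $t\in\Lambda$ and some
element of $\Lambda'/\Lambda''$ therefore generate a free
$\Z[t^{\pm1}]$-module. This gives a section $\Z\wr\Z$, so (E) fails.

\medskip
We now turn to Grigorchuk's groups \cite{G}. Let
$\omega\in\{0,1,2\}^{\mathbb N}$ be a sequence that is not eventually
constant. The group $G_\omega$ is generated by four involutions $a,b,c,d$
of the binary rooted tree, with $bc=d$. The element $a$ exchanges the two
maximal subtrees. Each of $b,c,d$ acts on the right subtree as the
corresponding generator for the shifted sequence. On the left subtree one
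of them, selected by $\omega_1$, acts trivially, and the other two act as
$a$.

Grigorchuk showed that $\omega\mapsto G_\omega$ extends to a continuous
map from $\{0,1,2\}^{\mathbb N}$ to the space of marked groups on four
generators. For eventually constant $\omega$, we use $G_\omega$ to mean
this limit group. He also showed that $G_\omega$ is an infinite torsion
group of intermediate growth when every letter occurs infinitely often in
$\omega$. Such sequences form a comeagre set.

\begin{proof}[Proof of Theorem \ref{grig}]
Let $\Phi$ be the free group on $a,b,c,d$. Every dominant matrix over a
quotient of $\Phi$ lifts to a dominant matrix over $\Z\Phi$, and the image
of a dominant matrix is dominant. Fix a dominant matrix $A$ and a row $g$
over $\Z\Phi$. The marked groups in which the images of $A$ and $g$
satisfy Lemma \ref{ore}(iii) form an open set, because an identity in the
group ring is a consequence of finitely many group relations. There are
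countably many pairs $(A,g)$, so the set of $\omega$ for which $G_\omega$
has (E) is a $G_\delta$. It remains to show that this set contains the
eventually constant sequences, which are dense.

It suffices to show that for these sequences $G_\omega$ is virtually
abelian modulo a locally finite normal subgroup. This is known (see
\cite{BGV}), and we recall the reason. Let $\omega$ be constant, and let
$d$, say, be the generator that it selects. Let $w$ be a word in the
normal closure of $d$. Suppose that $\omega'$ is not eventually constant
and agrees with $\omega$ in the first $n$ places. Then $w$ fixes the $n$th
level of the tree in $G_{\omega'}$. Restricting a word of length $\ell$ to
a maximal subtree gives a word of length at most $\lceil\ell/2\rceil$. So
for large $n$, the word $w$ acts below each vertex of level $n$ as a
generator or trivially, and $w^2=1$. By continuity $w^2=1$ in $G_\omega$.
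Thus the normal closure of $d$ in $G_\omega$ is an elementary abelian
$2$-group. The quotient is generated by the involutions $a$ and $b$, so it
is virtually cyclic.

If $\omega$ is a word $u$ of length $m$ followed by a constant sequence
$\eta$, consider the embeddings
$G_{u\eta'}\to G_{\eta'}\wr\operatorname{Sym}(2^m)$ for $\eta'$ not
eventually constant. They are given by formulas that depend only on $u$.
Letting $\eta'\to\eta$ shows that $G_\omega$ embeds in
$G_\eta\wr\operatorname{Sym}(2^m)$. So $G_\omega$ has the required form,
and hence has (E).
\end{proof}

\noindent{\it Remark.} Theorem \ref{grig} is not vacuous. Let $\g$ be
infinite with a finite symmetric generating set $\Sigma$, and put
$f=|\Sigma|+1-\sum_{s\in\Sigma}s$. The inverse of $f$ in $\ell^1(\g)$ has
infinite support, so $f$ has no left inverse in $\Q\g$. Hence
$\Z\g/\Z\g f$, taken modulo torsion, is non-zero and defines an expansive
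action on a non-trivial connected group. For the groups of Theorem
\ref{grig}, the restriction of this action to every closed connected
invariant subgroup is ergodic.

\end{document}
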